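\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tri}{\triangle}

\begin{document}

\title[Chow stability of four toric Del Pezzo surfaces]
{Chow stability of four toric Del Pezzo surfaces:\\
a short proof and the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee, Li, Sturm and Wang on the Chow
stability of the toric K\"ahler--Einstein Del Pezzo surfaces of degree at most
four. We also correct one endpoint of its statement: the surface of degree two,
embedded by $-4K$, is Chow semistable but not polystable.
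\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Donaldson \cite{Don}, a polarized manifold with discrete
automorphism group and a K\"ahler metric of constant scalar curvature is
asymptotically Chow stable. In the presence of vector fields even asymptotic
semistability may fail \cite{OSY}, and much less is known for singular
varieties. Natural test cases are the toric surfaces in the compact moduli
spaces of K\"ahler--Einstein Del Pezzo surfaces of Odaka, Spotti and Sun
\cite{OSS}. Prompted by a question of Odaka and Laza about the cubic $xyz=w^3$,
Lee, Li, Sturm and Wang \cite{LLSW} studied the following problem.

\begin{ques}
Which pluri-anticanonical embeddings of these surfaces are Chow polystable?
\end{ques}

The polarized surfaces $(X_i,L_i)$ concerned are:
\begin{enumerate}
\item $X_1=\PP^2/(\ZZ/9\ZZ)$ and $L_1=-3K_{X_1}$, where a primitive ninth root
of unity $\xi$ acts by $[z_0,\xi z_1,\xi^{-1}z_2]$;
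\item $X_2=(\PP^1\times\PP^1)/(\ZZ/4\ZZ)$ and $L_2=-2K_{X_2}$, where a generator
acts in affine coordinates by $(u,v)\mapsto(\sqrt{-1}\,u,-\sqrt{-1}\,v)$;
\item $X_3=\{xyz=w^3\}\subset\PP^3$ and $L_3=-K_{X_3}$;
\item $X_4=\{z_0z_1=z_2z_3=z_4^2\}\subset\PP^4$ and $L_4=-K_{X_4}$.\footnote{Up
to rescaling the coordinates, this is the surface
$z_0z_1+z_2z_3+z_4^2=\lambda z_0z_1+\mu z_2z_3+z_4^2=0$ of \cite{LLSW}, with
$\lambda,\mu,1$ distinct.}
\end{enumerate}
We settle every pair $(i,k)$.

\begin{theo}\label{main}
The polarized surface $(X_i,L_i^k)$ is
\begin{enumerate}
\item for $i=1$: Chow unstable for all $k\ge1$;
\item for $i=2$: Chow polystable for all $k\ge3$, semistable but not polystable
for $k=2$, and unstable for $k=1$;
\item for $i=3,4$: Chow polystable for all $k\ge1$.
\end{enumerate}
\end{theo}

This contains every assertion of \cite[Theorem 1.2]{LLSW} but one. That theorem
also claims polystability for $i=k=2$, and \emph{this claim is false}: the
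degeneration that cuts the moment polygon along its long diagonal has Chow
weight zero. The verification is the one-line count \eqref{counter}.

As in all earlier work, the problem is to compare the lattice average of a
convex function with its integral average. In \cite{LLSW} this is done by
combining two triangulations of the polygon and counting the triangles at each
lattice point. For $X_2$ it takes a further subdivision and a table of five
coefficients. These give the result for large $k$, and small $k$ is left to a
remark. Lee \cite{Lee} later treated a class of reflexive polytopes, which
includes those of $X_3$ and $X_4$, for large $k$. He slices along the boundaries
of the dilates of the polytope, proves that the integral over a slice is convex
in the dilation parameter, and combines the resulting bound with a cone
estimate. Further criteria for large $k$, based on triangulations of the vertex
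cones, are due to Lee and Yotsutani \cite{LY}.

We borrow Lee's slices and the cone estimate of \cite{LLSW}, and shorten the
argument in three ways. For $X_3$ and $X_4$ we bound the integral over the layer
between two consecutive dilates by the lattice sum on its \emph{outer} boundary
alone. This single estimate suffices for every $k$. For $X_2$ we integrate along
rows, which yields the additional inequality \eqref{e3}. The Chow weight is then
at least a positive multiple of $(k-2)^2$. Neither argument uses a unimodular
triangulation or a reduction to Weyl-invariant functions. For $X_1$ we reduce
exponents modulo $9$, which treats even and odd $k$ together.

Section 2 derives the known convex criterion for Chow stability from classical
results. Section 3 deals with $X_3$ and $X_4$, Section 4 with $X_2$, and
Section 5 with $X_1$.

\section{Background on GIT and toric surfaces}

Nothing in this section is new. We include proofs because we need the criterion
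for singular surfaces, together with its equality case.

\subsection{Reduction to the diagonal torus}
Let $P\subset\RR^2$ be a lattice polygon, and put
\[
\Lambda=P\cap\ZZ^2,\qquad \chi=|\Lambda|,\qquad V=\mathrm{vol}(P).
\]
The monomials $t^p$, $p\in\Lambda$, embed the toric surface $X$ of $P$ in
$\PP^{\chi-1}$. Its Chow form $R$ is the irreducible polynomial in the
coefficients $a_{ip}$ of three linear forms which vanishes when the forms have a
common zero on $X$. Let $G=\mathrm{SL}(\chi)$ and let $D<G$ be the diagonal
torus. For $H=G$ or $D$, we call $R$ \emph{$H$-semistable} if
$0\notin\overline{HR}$, and \emph{$H$-polystable} if $HR$ is closed. Chow
semistability and polystability refer to $H=G$, and unstable means not
semistable.

For $\phi:\Lambda\to\RR$, let $g_\phi$ be the largest convex function on $P$
with $g_\phi\le\phi$ on $\Lambda$. It is piecewise affine. We quote two
classical theorems.
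\begin{itemize}
\item \emph{Kempf--Ness} \cite{KN}. Let $v$ be a vector in a representation of
$G$ with an $\mathrm{SU}(\chi)$-invariant Hermitian product. If
$\langle\eta v,v\rangle=0$ for all $\eta\in\mathfrak{sl}(\chi)$, then $Gv$ is
closed.
\item \emph{Kapranov--Sturmfels--Zelevinsky} \cite{KSZ}, see also
\cite[Ch.~7, \S1 and Ch.~8, \S3]{GKZ}. The weight polytope of $R$ is the
secondary polytope of $\Lambda$. That is, if $a_{ip}$ is given the weight
$\phi(p)$, then the least weight of a monomial of $R$ is
$m(\phi)=6\int_Pg_\phi$.
\end{itemize}
The greatest weight is then $6$ times the integral of the concave envelope
$-g_{-\phi}\ge g_\phi$. So all monomials of $R$ have the same weight exactly
when $\phi$ is affine. A vector is semistable (polystable) for a torus if and
only if $0$ lies in (the relative interior of) its weight polytope. Hence:
\begin{itemize}
\item[$(*)$] $R$ is $D$-semistable if and only if $m(\phi)\le0$ whenever
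$\sum_\Lambda\phi=0$. It is $D$-polystable if and only if, in addition, equality
holds only for affine $\phi$.
\end{itemize}
Since the weight polytope is rational, it is enough to test integer-valued
$\phi$.

The next lemma goes back to Luna \cite{Lun} and Kempf \cite{Kem}. The first half
of its proof is the moment map argument of \cite[Theorem 2.2]{LLSW}.

\begin{lemm}\label{torus}
$R$ is $G$-semistable (resp.\ $G$-polystable) if and only if it is
$D$-semistable (resp.\ $D$-polystable).
\end{lemm}

\begin{proof}
The torus $T=(\CC^\times)^2$ acts by the matrices $\mathrm{diag}(t^p)$. It
preserves $X$ and commutes with $D$, so $\overline{DR}$ lies in a single
$T$-eigenspace. Fix a $\mathrm{U}(\chi)$-invariant Hermitian product.

Suppose that $R$ is $D$-semistable, and let $v\ne0$ have least norm in
$\overline{DR}$. By minimality, $\langle\eta v,v\rangle=0$ for diagonal
$\eta\in\mathfrak{sl}(\chi)$. If $\eta$ is a matrix unit $E_{pq}$ with $p\ne q$,
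then $\eta v$ and $v$ lie in different $T$-eigenspaces, so again
$\langle\eta v,v\rangle=0$. Thus $Gv$ is closed, and some invariant polynomial
separates $v$ from $0$. It takes the same value at $R$ as at $v$, so $R$ is
$G$-semistable. If $DR$ is closed, then $GR=Gv$ is closed too.

Conversely, $G$-semistability clearly implies $D$-semistability. Suppose that
$GR$ is closed and $DR$ is not. By $(*)$ there is a non-affine
$\phi:\Lambda\to\ZZ$ with $\sum\phi=m(\phi)=0$. Under the corresponding
one-parameter subgroup $\rho$ of $D$, the form $R$ has a limit. This limit lies
in $GR$, so it is the Chow form of a translate $X'$ of $X$. Both $T$ and $\rho$
preserve $X'$, and they generate a three-dimensional diagonal torus in
$\mathrm{PGL}(\chi)$. But $X'$ is irreducible and lies in no hyperplane, so it
has a point with no zero coordinate. The orbit of that point has dimension
three, a contradiction.
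\end{proof}

\subsection{The convex criterion}
For a continuous convex function $g$ on $P$, write
\[
\Sigma=\sum_{p\in\Lambda}g(p),\qquad I=\int_Pg,\qquad
w(g)=\frac{\Sigma}{\chi}-\frac IV .
\]
The following is Ono's criterion \cite{Ono}, in the generality of
\cite[\S2]{LLSW}. See \cite{DLY} for its extension to spherical varieties.

\begin{theo}\label{crit}
$X$ is Chow semistable if and only if $w(g)\ge0$ for every continuous convex
$g$. It is Chow polystable if and only if, in addition, equality holds only for
affine $g$.
\end{theo}

\begin{proof}
Put $\tilde w(\phi)=\frac1\chi\sum\phi-\frac1V\int_Pg_\phi$. This is unchanged
by adding a constant to $\phi$, and it equals $-m(\phi)/6V$ when $\sum\phi=0$.
By $(*)$ and Lemma \ref{torus}, the theorem holds with $\tilde w(\phi)$ in place
of $w(g)$. The two versions are equivalent. Indeed,
$\tilde w(\phi)\ge w(g_\phi)$, with equality only if $\phi=g_\phi|_\Lambda$. And
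for convex $g$ and $\phi=g|_\Lambda$ we have $w(g)\ge\tilde w(\phi)$, with
equality only if $g=g_\phi$.
\end{proof}

\section{$X_3$ and $X_4$}

For $i=2,3,4$ the polygon of $(X_i,L_i^k)$ is $P=k\tri_i$, where
\begin{gather*}
\tri_2=\{|x|+2|y|\le2\},\qquad \tri_4=\{|x|+|y|\le1\},\\
\tri_3=\mathrm{Conv}\{(1,0),(0,1),(-1,-1)\}.
\end{gather*}
For $X_3$ and $X_4$ this is read off from the equations. For $X_2$, the
invariant monomials $u^av^b$ with $|a|,|b|\le2k$ are given by
$(a,b)=(x+2y,x-2y)$ with $(x,y)\in k\tri_2\cap\ZZ^2$.

Each of these polygons is preserved by a linear automorphism of $\ZZ^2$ that
fixes only the origin: $-1$ for $\tri_2$ and $\tri_4$, and
$(x,y)\mapsto(-y,x-y)$ for $\tri_3$. So $P$ and $\Lambda$ both have barycenter
$0$, and $w$ vanishes on affine functions. After subtracting a supporting affine
function at $0$, as in \cite[\S2]{Lee}, a non-affine convex $g$ satisfies the
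following.

\begin{assu}\label{ass}
$g\ge0$, $g(0)=0$ and $I>0$.
\end{assu}

All edges of $\tri=\tri_i$ have the same lattice distance $h$ from the origin,
namely $h=1$ for $i=3,4$ and $h=2$ for $i=2$. Let $S_j$ be the sum of $g$ over
the lattice points of $\partial(j\tri)$. Our \textbf{key estimate} is that, for
integers $0\le l<j\le k$,
\begin{equation}\label{layer}
\int_{j\tri\setminus l\tri}g\ \le\ h\,\frac{j^3-l^3}{3j^2}\,S_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} for $X_3$ and $X_4$]
Let $g$ satisfy Assumption \ref{ass}. For $l=j-1$ the coefficient in
\eqref{layer} is $1-\frac1j+\frac1{3j^2}$, which is increasing for $j\ge1$.
Summing over $j=1,\dots,k$ gives
\[
0<I\le\Big(1-\frac1k+\frac1{3k^2}\Big)\Sigma .
\]
For $i=3,4$ we have $V=ik^2/2$, and $\chi=V+ik/2+1$ by Pick's formula. Hence
\[
\frac\chi V\,I\le
\Big(1+\frac1k+\frac2{3k^2}\Big)\Big(1-\frac1k+\frac1{3k^2}\Big)\Sigma
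=\Big(1-\frac{3k-2}{9k^4}\Big)\Sigma<\Sigma .
\]
So $w(g)>0$ for every $k\ge1$, and Theorem \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of \eqref{layer}]
Let $p,q$ be consecutive lattice points of $\partial(j\tri)$, so that
$|\det(p,q)|=hj$. The part of $j\tri\setminus l\tri$ between the rays through
$p$ and $q$ consists of the points
\[
z=t\big((1-s)p+sq\big),\qquad 0\le s\le1,\quad l/j<t\le1,
\]
and the area element is $hj\,t\,ds\,dt$. Convexity and $g(0)=0$ give
$g(z)\le t\big((1-s)g(p)+sg(q)\big)$. So the integral over this part is at most
\[
hj\cdot\frac{1-(l/j)^3}{3}\cdot\frac{g(p)+g(q)}2 .
\]
Now sum over all consecutive pairs.
\end{proof}

\section{$X_2$}

Here $P=\{|x|+2|y|\le2k\}$, $V=4k^2$ and $\chi=4k^2+2k+1$. For an integer $j$
with $|j|\le k$, the \emph{row} $P\cap\{y=j\}$ has length $4(k-|j|)$, and its
endpoints are lattice points.

Let $g$ satisfy Assumption \ref{ass}. Put $A=I/V>0$ and $C=g(0,k)+g(0,-k)$. Let
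$B$ be the sum of $g$ over the other lattice points of $\partial P$, that is,
over the endpoints of the rows with $|j|<k$. For $k\ge2$ we shall prove
\begin{align}
3B+2C&\le6(\Sigma-I),\label{e1}\\
B+C&\ge6kA,\label{e2}\\
3(k-1)B+C&\ge6k^2A.\label{e3}
\end{align}
Versions of the first two are obtained from triangulations in \cite[\S4]{LLSW}.

\begin{proof}[Proof of Theorem \ref{main} for $X_2$]
Let $k\ge2$. Adding $3(2k-3)$ times \eqref{e2} to \eqref{e3} gives
\[
(3k-4)(3B+2C)\ge6(7k^2-9k)A .
\]
By \eqref{e1}, therefore,
\[
\chi\,w(g)=\Sigma-I-(2k+1)A
\ \ge\ \Big(\frac{7k^2-9k}{3k-4}-2k-1\Big)A=\frac{(k-2)^2}{3k-4}\,A .
\]
By Theorem \ref{crit}, $(X_2,L_2^k)$ is semistable for $k=2$ and polystable for
$k\ge3$.

Now take the non-affine convex function $|y|$. Its mean over $P$ is $k/3$, the
height of the centroid of the upper half of $P$. The rows contain $1,5,1$
lattice points when $k=1$, and $1,5,9,5,1$ when $k=2$. Thus
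\begin{equation}\label{counter}
w(|y|)=\frac27-\frac13<0\quad(k=1),\qquad
w(|y|)=\frac{2+5+0+5+2}{21}-\frac23=0\quad(k=2).
\end{equation}
So $(X_2,L_2)$ is unstable, and $(X_2,L_2^2)$ is not polystable.
\end{proof}

\begin{proof}[Proof of \eqref{e1}, \eqref{e2} and \eqref{e3}]
Inequality \eqref{e2} is \eqref{layer} with $h=2$, $l=0$ and $j=k$. For the
other two, let $r_j=\int g(x,j)\,dx$ be the integral of $g$ over the row $y=j$.
We claim that
\begin{equation}\label{rows}
I\le\frac23\,C+\sum_{|j|<k}r_j .
\end{equation}
The function $F(t)=\frac12\int_{-1}^1g(2st,k-t)\,ds$ is convex on $[0,k]$, being
an average of convex functions of $t$. It satisfies $F(0)=g(0,k)$ and
$4jF(j)=r_{k-j}$. Bounding $F$ by its chord, we get
\[
\int_{j-1}^j4tF(t)\,dt\le
\Big(2(j-1)+\frac23\Big)F(j-1)+\Big(2j-\frac23\Big)F(j).
\]
Sum over $j=1,\dots,k$ and discard the term $-\frac23F(k)\le0$. This gives
\[
\int_{P\cap\{y\ge0\}}g=\int_0^k4tF(t)\,dt
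\le\frac23\,g(0,k)+r_{k-1}+\dots+r_1+\frac12r_0 .
\]
Adding the same bound for the lower half of $P$ proves \eqref{rows}.

It remains to bound the $r_j$ by the trapezoid rule, which overestimates the
integral of a convex function. With steps of length one it gives
$\sum_{|j|<k}r_j\le\Sigma-C-\frac12B$, and \eqref{rows} yields \eqref{e1}.

Next let $B_j$ be the sum of $g$ at the two endpoints of the row $y=j$. For
$0<|j|<k$, a single step gives $r_j\le2(k-1)B_j$. For $j=0$, two steps meeting
at the origin give $r_0\le kB_0\le2(k-1)B_0$, because $g(0)=0$ and $k\ge2$. So
$\sum_{|j|<k}r_j\le2(k-1)B$, and \eqref{rows} yields \eqref{e3}.
\end{proof}

\section{$X_1$}

The sections of $L_1^k$ are the invariant forms of degree $9k$ in
$z_0,z_1,z_2$. So we may take for $P$ the triangle of exponents, with
\begin{align*}
P&=\{(a,b,c)\in\RR_{\ge0}^3\mid a+b+c=9k\},\\
\Lambda&=\{(a,b,c)\in P\cap\ZZ^3\mid b\equiv c \bmod 9\}.
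\end{align*}
The averages defining $w$ do not depend on the choice of affine coordinates.

\begin{proof}[Proof of Theorem \ref{main} for $X_1$]
By symmetry, $\int_P(a-b)=0$. To sum $a-b$ over $\Lambda$, divide the exponents
by $9$ with remainder:
\[
(a,b,c)=9(a',b',c')+(r,s,s),\qquad 0\le r,s\le8,\quad r+2s=9e,\quad
e\in\{0,1,2\}.
\]
For fixed $(r,s)$, the triple $(a',b',c')$ runs over all $\binom{k-e+2}2$
triples of non-negative integers with sum $k-e$. The terms $9(a'-b')$ therefore
cancel, and only $r-s=9e-3s$ contributes. For $e=0$ it vanishes. For $e=1$ we
have $s=1,\dots,4$, and its values $6,3,0,-3$ add up to $6$. For $e=2$ we have
$s=5,\dots,8$, and its values $3,0,-3,-6$ add up to $-6$. Hence
\[
\sum_\Lambda(a-b)=6\binom{k+1}2-6\binom k2=6k .
\]
So $w(b-a)=-6k/\chi<0$, and $(X_1,L_1^k)$ is Chow unstable for every $k\ge1$ by
Theorem \ref{crit}.
\end{proof}

\end{document}
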